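\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\Glim}{\vec{\mathcal G}_\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\llbracket 1,#1\rrbracket}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Scaling limit and optimal tails for long paths in critical digraphs}
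\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in the critical window the whole random digraph $\vec G(n,p)$, with lengths divided by $n^{1/3}$, converges in distribution to an explicit continuum oriented graph. In particular its rescaled diameter and the rescaled length of its longest self-avoiding oriented path converge. Both have upper tails $\exp(-\Theta(x^{3/2}))$, and for the diameter the constant in the exponent is $2/3$.
\end{abstract}

\section{Introduction}
The phase transition of the Erd\H{o}s--R\'enyi graph $G(n,p)$ \cite{ER} is now understood in great detail, up to the scaling limit of its critical components \cite{ABG}. Less is known once the edges are oriented. Reachability is then no longer an equivalence relation, so the graph does not split into pieces that can be studied one at a time.

Let $\vec G(n,p)$ be the digraph on $\set n=\{1,\dots,n\}$ that contains each ordered pair of distinct vertices as an edge independently with probability $p$. Karp \cite{Karp} and \L uczak \cite{Luczak} located its phase transition, and \L uczak and Seierstad \cite{LS} found the critical window $p=1/n+O(n^{-4/3})$. In this window, Coulson \cite{Coulson} bounded the tails of the size of the largest strongly connected component, and Goldschmidt and Stephenson \cite{GS} obtained the scaling limit of the strongly connected components. Exact asymptotics for their structure are given in \cite{DPRRW}.

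These components cover only $O_\proba(n^{1/3})$ vertices, and a long path need not meet any cycle. Blanc-Renaudie \cite{BR} studied the whole digraph, and we keep the terminology of that paper. All paths are oriented, and a \emph{saop} (self-avoiding oriented path) is a path that repeats no edge. We write $\Len(\vec G)$ for the maximal length of a saop, $d_\rightarrow(u,v)$ for the length of a shortest path from $u$ to $v$, and $\diam(\vec G)$ for the maximum of $d_\rightarrow(u,v)$ over the pairs joined by a path. It is proved in \cite{BR} that $n^{-1/3}\Len(\vec G(n,p))$ is tight, with upper tail at most $e^{-cx\log x}$. Two questions are raised there. The first is to find a scaling limit for the whole digraph, together with a topology in which to state it. The second is the true tail, in view of the bound $e^{-cx^{3/2}}$ of Nachmias and Peres \cite{NP} for the diameter of $G(n,p)$. We answer both.

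Throughout, $p=1/n+O(n^{-4/3})$, and constants may depend on the constant in this $O(\cdot)$. In Section \ref{sec:space} we define a Polish space $\GG$ of oriented metric graphs, on which $\diam$ and $\Len$ are Lipschitz. Roughly, two graphs are close if they become homeomorphic, with nearly the same path lengths, once short initial and final pieces of their paths are removed. The limit $\Glim$ below is an increasing union of finite oriented metric graphs, whose laws are given by the explicit formula \eqref{eq:law}.

\begin{theorem}\label{thm:limit}
If $n^{1/3}(np-1)\to\lambda\in\R$, then $n^{-1/3}\vec G(n,p)$ converges in distribution in $\GG$ to $\Glim$. Moreover, in distribution and with all moments,
\[ n^{-1/3}\big(\diam(\vec G(n,p)),\Len(\vec G(n,p))\big)\longrightarrow\big(\diam(\Glim),\Len(\Glim)\big), \]
and almost surely $0<\diam(\Glim)\le\Len(\Glim)<\infty$.
\end{theorem}

\begin{theorem}\label{thm:tail}
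There exist $c,C>0$ such that for all integers $n,L$ with $Cn^{1/3}\le L\le n-1$,
\[ e^{-CL^{3/2}/\sqrt n}\le\proba(\diam(\vec G(n,p))\ge L)\le\proba(\Len(\vec G(n,p))\ge L)\le e^{-cL^{3/2}/\sqrt n}. \]
\end{theorem}

\begin{theorem}\label{thm:sharp}
If $x=x(n)\to\infty$ and $x=o(n^{2/3})$, then
\[ \proba(\diam(\vec G(n,p))\ge xn^{1/3})=e^{-(2/3+o(1))x^{3/2}},\qquad
\proba(\Len(\vec G(n,p))\ge xn^{1/3})\ge e^{-(5/12+o(1))x^{3/2}}. \]
\end{theorem}
So the longest saop has a strictly heavier tail than the diameter. We do not determine the constant in its exponent, and we do not claim that $5/12$ is sharp.

\paragraph{Plan of the paper} In Section \ref{sec:reduction} we prove the three theorems from two propositions. The first concerns the distances from one vertex, and is proved in Section \ref{sec:onevertex} by a change of measure. The second gives the limit of the union of the paths between randomly sampled vertices, and is proved in Section \ref{sec:sample} by counting.

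\section{Reduction to one vertex and to a finite sample}\label{sec:reduction}
We write $\vec G=\vec G(n,p)$ and $\nu:=-n\log(1-p)$, so that $np\le\nu=np+O(1/n)$. We use the BK inequality \cite{BK} and Reimer's extension of it to arbitrary events \cite{Reimer}: the probability that several events are certified by the states of disjoint sets of edges is at most the product of their probabilities.

Let $Z_i$ be the number of vertices $v$ with $d_\rightarrow(1,v)=i$. The process $(Z_i)$ has the same law in $\vec G(n,p)$ as in $G(n,p)$, so we may use the following two known results.
\begin{compactitem}
\item[(F1)] The expected number $\chi$ of vertices reachable from a given vertex is $O(n^{1/3})$ (see \cite{JS}).
\item[(F2)] (Martin-L\"of \cite{ML}.) Let $n^{1/3}(np-1)\to\lambda$ and $y>0$. The number of vertices reachable from a given set of $(y+o(1))n^{1/3}$ vertices, divided by $n^{2/3}$, converges in distribution to
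\[ \tau_y:=\inf\{s\ge0:\ y+B_s+\lambda s-s^2/2=0\}, \]
where $B$ is a standard Brownian motion.
\end{compactitem}

\subsection{The arm probability, and why it implies the upper bound in Theorem \ref{thm:tail}}
Let $\theta_k$ be the probability that some saop of length $k$ starts from a given vertex. Reversing the edges shows that it is also the probability that one ends there. The next lemma is an analogue for saops of the branching process bound used in \cite{NP}. It replaces the chaining argument of \cite{BR}.

\begin{lemma}\label{lem:arm}
For all $n\ge1$, $p\in(0,1)$ and $k\ge0$, we have $\theta_k\le2\nu^{k/2}/(k+1)$.
\end{lemma}
\begin{proof}
For $w\ne1$, let $A_w$ be the event that some saop of length $k+1$ begins with the edge $(1,w)$. The rest of such a saop avoids this edge, so $\proba(A_w)\le p\theta_k$. The events $A_w$ are increasing, so by Harris's inequality,
\[ \theta_{k+1}\le1-(1-p\theta_k)^{n-1}\le1-e^{-\nu\theta_k}\le\frac{\nu\theta_k}{1+\nu\theta_k/2}. \]
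Hence $1/\theta_{k+1}\ge1/(\nu\theta_k)+1/2$. By induction and the inequality of arithmetic and geometric means, $2/\theta_k\ge\sum_{i=0}^k\nu^{-i}\ge(k+1)\nu^{-k/2}$.
\end{proof}

We now count inner edges as in \cite{BR}, but with arms of arbitrary length.
\begin{lemma}\label{lem:inner}
For all $n,j,k\ge1$ and $p\in(0,1)$,
\[ \proba(\Len(\vec G(n,p))\ge3jk)\le\frac1{j!}\left(\frac{4n\nu^{k+1}}{k^3}\right)^j. \]
\end{lemma}
\begin{proof}
Call an edge $k$-inner if it is the middle edge of a saop of length $2k+1$. By the BK inequality, the expected number of sets of $j$ edges that are disjointly $k$-inner is at most $(n^2p\theta_k^2)^j/j!$. A saop of length $3jk$ provides $k^j$ such sets: cut it into $j$ blocks of $3k$ edges, and pick one of the $k$ central edges of each block. We conclude by Markov's inequality and Lemma \ref{lem:arm}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:tail}]
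There is $C_0\ge1$ such that $\nu^{k+1}\le C_0$ for $n$ large and $k\le n^{1/3}$. Let $A:=\sqrt{24e^2C_0}$, $k:=\lceil A\sqrt{n/L}\rceil$ and $j:=\lfloor L/3k\rfloor$. If $C$ is large enough, then $n$ is large, $k\le2A\sqrt{n/L}\le n^{1/3}$, and $j\ge L/6k$. Since $j!\ge(j/e)^j$, Lemma \ref{lem:inner} gives
\[ \proba(\Len(\vec G)\ge L)\le\left(\frac{24eC_0n}{Lk^2}\right)^j\le e^{-j}\le\exp\left(-\frac{L^{3/2}}{12A\sqrt n}\right). \qedhere \]
\end{proof}

\subsection{The distances from one vertex, and why they imply Theorem \ref{thm:sharp}}
\begin{proposition}\label{prop:one}
Let $L=xn^{1/3}$ be an integer, with $x\to\infty$ and $x=o(n^{2/3})$. Then
\begin{compactitem}
\item[(a)] $\E[Z_L]\le e^{-(2/3+o(1))x^{3/2}}$,
\item[(b)] $\proba(Z_L>0)\ge n^{-1/3}e^{-(2/3+o(1))x^{3/2}}$,
\item[(c)] $\theta_L\ge n^{-1/3}e^{-(5/12+o(1))x^{3/2}}$.
\end{compactitem}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp} given Proposition \ref{prop:one}]
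Let $k:=\lceil n^{1/3}\rceil$, and let $L\sim xn^{1/3}$ be an integer. Suppose that $(v_0,\dots,v_{L+3k})$ is a geodesic. For each of the $k$ pairs $(u,v)=(v_i,v_{i+L})$ with $k\le i<2k$, three events hold: a saop of length $k$ ends at $u$, a saop of length $k$ starts from $v$, and $d_\rightarrow(u,v)=L$. They occur disjointly, because the third one is certified by the part of the geodesic between $u$ and $v$ together with all the absent edges. By the inequalities of Reimer and Markov, and by Lemma \ref{lem:arm},
\[ \proba(\diam(\vec G)\ge L+3k)\le\frac{n\theta_k^2}{k}\,\E[Z_L]=O(\E[Z_L]). \]
As $k=o(L)$, the upper bound follows from (a).

For the lower bounds, let $F_1$ be the set of vertices reachable from $1$. Delete $F_1$, let $F_2$ be the set reachable from the smallest remaining vertex, and so on. Given the previous steps, the remaining digraph is distributed as $\vec G(n',p)$, where $n'$ is its number of vertices. No edge leaves $F_1\cup\dots\cup F_i$, so the deletions do not change the distances between the remaining vertices. By (F1) there is a constant $D$ such that $|F_1|+\dots+|F_k|\le Dn^{2/3}$ with probability at least $1/2$.

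Call a step successful if it finds a vertex at distance $L$ from its starting point. Let $\rho$ be the probability that one of the first $k$ steps is successful, so that $\rho\le\proba(\diam(\vec G)\ge L)$. Let $\pi$ be the minimum of $\proba(Z_L>0)$ in $\vec G(n',p)$ over $n-Dn^{2/3}\le n'\le n$. Summing over the first successful step gives $\rho\ge k\pi(1/2-\rho)$, so $\rho\ge\min(1,k\pi)/4$. All these $\vec G(n',p)$ are in the critical window, so (b) applies to $\pi$ and gives the lower bound for the diameter. The same argument with saops and (c) gives the bound for $\Len$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:tail}]
Theorem \ref{thm:sharp} holds along every sequence. So there are $C,\eta>0$ such that $\proba(\diam(\vec G)\ge L)\ge e^{-L^{3/2}/\sqrt n}$ whenever $Cn^{1/3}\le L\le\eta n$. If $\eta n\le L\le n-1$, consider the event that the vertices reachable from $1$ induce a path of length $L$. Its probability is at least
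\[ (n-1)\cdots(n-L)\,p^L(1-p)^{n(L+1)}\ge\big((n-1)p/e\big)^Le^{-2\nu L}=e^{-O(L)}, \]
and $L\le\eta^{-1/2}L^{3/2}/\sqrt n$.
\end{proof}

\subsection{The space of oriented metric graphs}\label{sec:space}
An \emph{oriented metric graph} $X$ is obtained from a finite directed multigraph by replacing each edge with an oriented segment of positive length. Its paths follow the orientation, and may start and end anywhere. A saop is a path that runs through no nontrivial segment twice. We write $|P|$ for the length of $P$, and define $d_\rightarrow$, $\diam$ and $\Len$ as before, with suprema (equal to $0$ if $X$ is empty). A digraph is viewed as an oriented metric graph with edges of length $1$. This changes $\diam$ and $\Len$ by at most $2$.

A subset $A\subset X$ is \emph{convex} if it is a finite union of closed segments and points, and contains every path whose two ends lie in $A$. For a saop $P$, the part $P\cap A$ of $P$ inside $A$ is then a saop, possibly empty. A \emph{matching} between $X$ and $Y$ is an orientation-preserving homeomorphism $\phi:A\to A'$ between possibly empty convex subsets $A\subset X$ and $A'\subset Y$. Its \emph{distortion} is the least $\eps$ such that, for all saops $P$ of $X$ and $Q$ of $Y$,
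\[ \big||P|-|\phi(P\cap A)|\big|\le\eps\qquad\text{and}\qquad\big||Q|-|\phi^{-1}(Q\cap A')|\big|\le\eps. \]
Let $d_\GG(X,Y)$ be the infimum of the distortions of all matchings.

\begin{lemma}\label{lem:metric}
$d_\GG$ is a separable pseudometric. Moreover $|\Len(X)-\Len(Y)|\le d_\GG(X,Y)$ and $|\diam(X)-\diam(Y)|\le3d_\GG(X,Y)$.
\end{lemma}
\begin{proof}
Let $\phi:A\to A'$ match $X$ with $Y$, and let $\psi:A''\to A'''$ match $Y$ with $Z$. The set $\phi^{-1}(A'\cap A'')$ is convex in $X$ and $\psi(A'\cap A'')$ is convex in $Z$, so $\psi\circ\phi$ is a matching between them. It sends the matched part of a saop $P$ to $\psi(\phi(P\cap A)\cap A'')$, so its distortion is at most the sum of the two distortions. This is the triangle inequality. Changing the edge lengths from $(\ell_e)$ to $(\ell'_e)$ moves a graph by at most $\sum_e|\ell_e-\ell_e'|$, so the graphs with rational lengths are dense. The bound on $\Len$ is immediate.

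Let $\phi:A\to A'$ have distortion $\eps$, and let $P$ be a geodesic of $X$ with $|P|>3\eps$. A saop that meets $A$ in at most one point has length at most $\eps$. Hence $P\cap A$ is a geodesic between two points $u,v\in A$ with $d_\rightarrow(u,v)\ge|P|-2\eps$. A geodesic $Q$ from $\phi(u)$ to $\phi(v)$ exists and lies in $A'$, so $|Q|\ge|\phi^{-1}(Q)|-\eps\ge d_\rightarrow(u,v)-\eps$. Thus $\diam(Y)\ge\diam(X)-3\eps$, and we conclude by symmetry.
\end{proof}

We define $\GG$ as the completion of the associated metric space. It is Polish, and $\diam$ and $\Len$ extend to it by continuity. For a convex set $A\subset X$, the identity of $A$ shows that
\begin{equation}\label{eq:Delta}
d_\GG(X,A)\le\Delta(X,A):=\sup\{|P|-|P\cap A|:\ P\text{ a saop of }X\}.
\end{equation}

\begin{remark}
The distance $d_\GG$ retains much more than $\diam$ and $\Len$. A matching of distortion $\eps$ is defined on all of each saop except for a length $2\eps$. It preserves branching and reachability, and changes $d_\rightarrow$ by at most $\eps$. Its domain contains every strongly connected component with a cycle longer than $\eps$. The removal of short ends is in the spirit of the trimming of real trees \cite{EPW}.
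\end{remark}

\subsection{The sampled subgraph, and why its limit implies Theorem \ref{thm:limit}}
From now on in this section, $n^{1/3}(np-1)\to\lambda$. We follow Aldous's strategy for trees \cite{Aldous}: first find the limit of the subgraph spanned by a random sample, then show that little is left outside it. Here the sample must have size of order $n^{1/3}$, although only a bounded number of sampled vertices end up in the spanned subgraph.

Give each vertex $v$ two labels $U_v^+,U_v^-$, all independent and uniform on $[0,n^{2/3}]$. For $t\in\N=\{1,2,\dots\}$, mark $v$ as an \emph{entry} if $U_v^+\le t$, and as an \emph{exit} if $U_v^-\le t$. Let $O_t$ be the set of vertices reachable from an entry, and $I_t$ the set of vertices from which an exit is reachable. Let $K_t$ be the subgraph induced on $O_t\cap I_t$, with its marks. It is the union of all the paths from an entry to an exit, and it is convex. Its \emph{kernel} is the marked multigraph obtained by suppressing the unmarked vertices with in-degree and out-degree $1$. Each edge of the kernel inherits the length of the path it replaces.

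A \emph{shape} is a finite directed multigraph, possibly empty or disconnected, such that:
\begin{compactitem}
\item the pair (in-degree, out-degree) of each vertex is $(0,1)$, $(1,0)$, $(1,2)$ or $(2,1)$;
\item each vertex lies on a path from a source to a sink.
\end{compactitem}
We regard its sources as entries and its sinks as exits, and write $b(\kappa)$ for their total number in the shape $\kappa$. Let $\Aut(\kappa)$ be the group of automorphisms, acting on vertices and edges. Shapes with edge lengths form the disjoint union, over isomorphism classes $\kappa$, of the spaces $(0,\infty)^{E(\kappa)}/\Aut(\kappa)$. Set $\Psi(y):=\E[e^{-y\tau_y}]$ and $|\ell|:=\sum_e\ell_e$.

\begin{proposition}\label{prop:sample}
Fix $t\in\N$. With probability tending to $1$ the kernel of $K_t$ is a shape. With lengths divided by $n^{1/3}$, it converges in distribution to a random shape with edge lengths $\K_t$, whose law is given by
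\begin{equation}\label{eq:law}
\E[g(\K_t)]=\sum_\kappa\frac{t^{b(\kappa)}}{|\Aut(\kappa)|}\int_{(0,\infty)^{E(\kappa)}}g(\kappa,\ell)\,e^{\lambda|\ell|}\,\Psi(t+|\ell|)\,d\ell.
\end{equation}
In particular $\proba(\K_t=\emptyset)=\Psi(t)$.
\end{proposition}

The next lemma plays the role of leaf tightness. It holds because deleting $O_t$ or $I_t$ leaves a subcritical digraph.
\begin{lemma}\label{lem:leaf}
For every $\eps>0$, $\lim_{t\to\infty}\limsup_{n\to\infty}\proba(\Delta(\vec G,K_t)>7\eps n^{1/3})=0$.
\end{lemma}
\begin{proof}
Let $k:=\lceil\eps n^{1/3}\rceil$ and $D>0$. For a set $V$, the event $O_t=V$ depends only on the labels and on the edges with tail in $V$. So given $O_t$, the digraph $\vec G\setminus O_t$ is distributed as $\vec G(n-|O_t|,p)$. If $|O_t|\ge Dn^{2/3}$, its parameter $\nu$ is at most $1+(\lambda-D+o(1))n^{-1/3}$. By (F2) and Lemma \ref{lem:inner} with $j=1$,
\[ \limsup_{n\to\infty}\proba(\Len(\vec G\setminus O_t)\ge3k)\le\proba(\tau_t\le D)+4\eps^{-3}e^{(\lambda-D)\eps}. \]
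This tends to $0$ when we let $t\to\infty$ and then $D\to\infty$. By symmetry the same holds for $\vec G\setminus I_t$.

Suppose that neither of these two digraphs has a saop of length $3k$. The vertices of a saop that are outside $O_t$ form an initial segment of it, so at most $3k$ of its edges have their tail outside $O_t$. Likewise at most $3k$ have their head outside $I_t$. Its other edges are in $K_t$. Allowing for two incomplete edges at the ends, we get $\Delta(\vec G,K_t)\le6k+2$.
\end{proof}

\begin{proof}[Construction of $\Glim$, and proof of Theorem \ref{thm:limit} given Proposition \ref{prop:sample}]
Give the sources and sinks of $\K_t$ independent uniform labels in $[0,t]$. Given $K_t$, the labels $U^+$ of its entries and $U^-$ of its exits have this same law, so Proposition \ref{prop:sample} holds jointly with the labels. For $s\le t$, let $\res_s$ keep only the union of the paths from an entry of label at most $s$ to an exit of label at most $s$. This map is continuous when no label equals $s$, and $\res_s(K_t)=K_s$. Hence $\res_s(\K_t)$ has the law of $\K_s$. By Kolmogorov's extension theorem we can build all the $\K_t$ on one probability space, with $\K_s=\res_s(\K_t)$ for $s\le t$. Then $\K_1\subset\K_2\subset\cdots$, and each of these graphs is convex in the following ones.

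For a fixed labelled shape, $\Delta(\K_t,\K_s)$ is continuous in the edge lengths. Also $\Delta(K_t,K_s)\le\Delta(\vec G,K_s)$. As $\Delta(\K_t,\K_s)$ is nondecreasing in $t$, we get
\[ \proba\Big(\sup_{t\ge s}\Delta(\K_t,\K_s)>7\eps\Big)\le\limsup_{n\to\infty}\proba(\Delta(\vec G,K_s)>7\eps n^{1/3}). \]
The supremum is nonincreasing in $s$, so by Lemma \ref{lem:leaf} it tends to $0$ almost surely. By \eqref{eq:Delta}, $(\K_t)$ is almost surely a Cauchy sequence in $\GG$. We call its limit $\Glim$, and identify it with the union $\bigcup_t\K_t$.

In $\GG$ we now have $n^{-1/3}K_t\to\K_t$ in distribution for each $t$, and $\K_t\to\Glim$ almost surely. By Lemma \ref{lem:leaf} and \eqref{eq:Delta}, $d_\GG(n^{-1/3}\vec G,n^{-1/3}K_t)$ tends to $0$ in probability when $n\to\infty$ and then $t\to\infty$. So $n^{-1/3}\vec G\to\Glim$ in distribution, by \cite[Theorem 3.2]{Bill}.

Lemma \ref{lem:metric} gives the joint convergence of $\diam$ and $\Len$, and the finiteness of their limits. The upper bound in Theorem \ref{thm:tail}, together with $\Len(\vec G)\le n^2$, bounds every moment of $n^{-1/3}\Len(\vec G)$ uniformly in $n$, so the moments converge. Finally, by convexity $\diam(\K_t)$ increases to $\diam(\Glim)$. Hence $\proba(\diam(\Glim)=0)\le\Psi(t)$, which tends to $0$ as $t\to\infty$.
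\end{proof}

\section{Proof of Proposition \ref{prop:one}}\label{sec:onevertex}
In this section $n$ is large, $a:=\sqrt{L/n}$ and $M:=an$. Note that $n^{-1/3}\ll a\ll1$ and $aL=M^3/n^2=x^{3/2}$. The idea is that reaching $m$ vertices costs about $e^{-m^3/6n^2}$, while a tree with $m$ vertices has height $L$ with probability about $e^{-L^2/2m}$. The best choice is $m=M$, and $1/6+1/2=2/3$.

\begin{proof}[Proof of (a)]
Let $S_i:=Z_0+\dots+Z_i$. Given the past, $Z_{i+1}$ is binomial with parameters $n-S_i$ and $1-(1-p)^{Z_i}\le pZ_i$. Let
\[ \mu:=p(n-M)=1-a+o(a),\qquad\sigma:=\min\big(L,\inf\{i:S_i\ge M\}\big). \]
Once $S_i\ge M$, the conditional mean of $Z_{i+1}$ is at most $\mu Z_i$. Therefore
\begin{equation}\label{eq:stop}
\E[Z_L]\le\mu^L\,\E[\mu^{-\sigma}Z_\sigma],\qquad\text{with }\mu^L=e^{-(1+o(1))aL}.
\end{equation}

We compare $(Z_i)$ with a size-biased Galton--Watson process \cite{LPP}. Under $\hat\proba$, let $Z_0=1$ and let $Z_{i+1}-1$ be Poisson with mean $\mu Z_i$ given the past. For $z\ge1$ and $1\le z'\le n-s$, the bounds $1-(1-p)^z\le pz$ and $1-p\le e^{-p}$ give
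\[ \frac{z'}{\mu z}\,\proba(Z_{i+1}=z'\mid Z_i=z,S_i=s)\le\hat\proba(Z_{i+1}=z'\mid Z_i=z)\;e^{pz(s+z'-M)}\prod_{j=s}^{s+z'-1}\frac{n-j}{n-M}. \]
Multiplying over $i<\sigma$, we get $\E[\mu^{-\sigma}Z_\sigma]\le\hat\E[e^\Lambda;S_\sigma\le n]$, where
\[ \Lambda:=\sum_{j=1}^{S_\sigma-1}\log\frac{n-j}{n-M}+p\sum_{i<\sigma}Z_i(S_{i+1}-M). \]

Let $S:=S_{\sigma-1}<M$ and $W:=\max_{i\le L}Z_i$. Splitting the first sum at $j=S$, and expanding the second one,
\begin{align*}
\sum_{j=1}^{S_\sigma-1}\log\frac{n-j}{n-M}&\le\int_0^S\log\frac{n-y}{n-M}\,dy+W\,\frac{M-S}{n-M},\\
\sum_{i<\sigma}Z_iS_{i+1}&=\frac{S^2}2+\frac12\sum_{i<\sigma}Z_i^2+\sum_{i<\sigma}Z_iZ_{i+1}\le\frac{S^2}2+\frac32SW.
\end{align*}
It follows that
\[ \Lambda\le\int_0^S\!\!\int_y^M\Big(\frac1{n-u}-p\Big)\,du\,dy+\Big(\frac32pS+\frac{M-S}{n-M}\Big)W. \]
The integrand is at most $\frac u{n(n-M)}+|p-\frac1n|$. So the double integral is at most
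\[ \frac{M^3}{3n(n-M)}+\Big|p-\frac1n\Big|\frac{M^2}2=\Big(\frac13+o(1)\Big)aL. \]
The coefficient of $W$ is at most $(3/2+o(1))a\le8a/5$. Hence, by \eqref{eq:stop},
\begin{equation}\label{eq:almost}
\E[Z_L]\le e^{-(2/3+o(1))aL}\;\hat\E[e^{8aW/5}].
\end{equation}

It remains to bound the last factor. Let $\gamma:=7a/4$. Then $\mu(e^\gamma-1)=\gamma(1-a/8+o(a))\le\gamma(1-a/10)$. So for an absolute constant $C$,
\[ \hat\E[e^{\gamma Z_{i+1}}\mid Z_i]\le e^{\gamma Z_i}e^{\gamma(1-aZ_i/10)}\le e^{\gamma Z_i}+Ca, \]
as one sees by treating separately the cases $Z_i\ge10/a$ and $Z_i<10/a$. Thus $(e^{\gamma Z_i}+Ca(L-i))_{i\le L}$ is a positive supermartingale, and $\hat\proba(W\ge w)\le(e^\gamma+CaL)e^{-\gamma w}$ for all $w\ge0$. Since $8/5<7/4$, we get $\hat\E[e^{8aW/5}]=O(aL)$, and (a) follows from \eqref{eq:almost}.
\end{proof}

\begin{proof}[Proof of (b)]
Consider the integers $m\in[M,M+n^{2/3}]$, which all satisfy $m\sim M$. The component of $1$ in $G(n,p)$ is a tree with $m$ vertices with probability
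\begin{align*}
w_m&:=\binom{n-1}{m-1}m^{m-2}p^{m-1}(1-p)^{m(n-m)+\binom m2-(m-1)}\\
&\ge e^{m-1}m^{-3/2}(np)^{m-1}e^{-\nu m+\nu m^2/2n}\prod_{i<m}\Big(1-\frac in\Big).
\end{align*}
The product is at least $\exp(-m^2/2n-(1+o(1))m^3/6n^2)$. Moreover $m(1+\log(np)-\nu)=O(\sqrt x)$ and $(\nu-1)m^2/2n=O(x)$. So, uniformly in $m$,
\[ w_m\ge m^{-3/2}e^{-(1/6+o(1))x^{3/2}}. \]
Given this event, the component, relabelled in increasing order, is a uniform tree $T_m$ on $\set m$, which we root at $1$. Let $A_m$ be the event that vertex $2$ has depth at least $L$ in $T_m$. By the formula of Meir and Moon \cite{MM},
\[ \proba(A_m)=\prod_{i=2}^L\Big(1-\frac im\Big)=e^{-(1/2+o(1))x^{3/2}}. \]
Finally $\proba(Z_L>0)\ge\sum_mw_m\proba(A_m)$, and $n^{2/3}M^{-3/2}=n^{-1/3}x^{-3/4}$.
\end{proof}

\begin{proof}[Proof of (c)]
Run a depth-first search of $\vec G$ from $1$: move to the smallest unvisited out-neighbour, and backtrack if there is none. We compute the law of the resulting tree as in \cite{GW}. Let $T$ be a tree with $m$ vertices rooted at $1$. Let $\alpha(T)$ be the number of pairs $(c,w)$ such that $c\ne1$ is a strict ancestor of $w$ and $c<w$. The search produces $T$ if and only if:
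\begin{compactitem}
\item the edges of $T$ are present, and no edge leaves the vertex set of $T$;
\item every other edge that goes forward in the depth-first order of $T$ is absent, except possibly the $\alpha(T)$ edges from the parent of $c$ to $w$, for $(c,w)$ as above.
\end{compactitem}
So by Jensen's inequality, with $m$ in the same range as before,
\[ \theta_L\ge\sum_mw_m\,\E[(1-p)^{-\alpha(T_m)};A_m]\ge\sum_mw_m\proba(A_m)\,e^{p\,\E[\alpha(T_m)\mid A_m]}. \]
On $A_m$, let $c_1,\dots,c_{L-1}$ be the ancestors of $2$ at depths $1,\dots,L-1$, and condition on the path from $1$ to $2$. Each of the $m-L-1$ vertices $w\notin\{1,2,c_1,\dots,c_{L-1}\}$ either lies on this path, and then descends from all the $c_i$, or hangs from a uniform vertex of the path. So on average it descends from at least $(L-1)/2$ of the $c_i$. Given $A_m$ alone, the labels other than $1,2$ are exchangeable, so on average half of these pairs satisfy $c_i<w$. Hence
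\[ p\,\E[\alpha(T_m)\mid A_m]\ge p(m-L-1)(L-1)/4=(1/4+o(1))x^{3/2}, \]
and $2/3-1/4=5/12$.
\end{proof}

\section{Proof of Proposition \ref{prop:sample}}\label{sec:sample}
In this section $t$ is fixed, and $q:=tn^{-2/3}$ is the probability of each mark. Call a marked digraph $H$ with vertices in $\set n$ \emph{admissible} if each of its vertices lies on a path of $H$ from an entry to an exit. The possible values of $K_t$ are the admissible graphs. We write $|H|$, $e(H)$ and $b(H)$ for the numbers of vertices, edges and marks of $H$, and we set $j(H):=e(H)+b(H)-|H|$.

We first compute the probability of each value, then prove tightness, and finally sum over the subdivisions of each kernel. Exploring from a candidate subgraph and counting by ear decompositions were both used by Coulson \cite{Coulson} for strongly connected components. Limit laws for kernels with edge lengths appear in \cite{GS}, and in \cite{Rav} for random 2-SAT.

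\begin{lemma}\label{lem:exact}
If $H$ is admissible and $|H|=m$, then $\proba(K_t=H)=p^{e(H)}q^{b(H)}\Psi_n(H)$ with $\Psi_n(H)\le1$. If moreover $m/n^{1/3}\to y\in[0,\infty)$, then $\Psi_n(H)\to\Psi(t+y)$.
\end{lemma}
\begin{proof}
Let $V$ be the vertex set of $H$. We have $K_t=H$ if and only if the marked graph induced on $V$ is $H$ and no vertex outside $V$ is in $O_t\cap I_t$. The first condition has probability
\[ p^{e(H)}q^{b(H)}(1-p)^{m(m-1)-e(H)}(1-q)^{2m-b(H)}, \]
and the last two factors tend to $1$ when $m=O(n^{1/3})$.

Assume that the first condition holds. Call $w\notin V$ a seed if it is an entry or receives an edge from $V$. Call it a target if it is an exit or sends an edge to $V$. All these events are independent of each other and of $\vec G\setminus V$, and each has probability $r:=1-(1-q)(1-p)^m$. The second condition says that the set $F$ of vertices reachable from the seeds in $\vec G\setminus V$ contains no target. So its probability is $\E[(1-r)^{|F|}]$. If $m/n^{1/3}\to y$, then $r\sim(t+y)n^{-2/3}$, and there are $(t+y+o_\proba(1))n^{1/3}$ seeds. By (F2) applied to $\vec G(n-m,p)$, $n^{-2/3}|F|$ converges in distribution to $\tau_{t+y}$. Hence $\E[(1-r)^{|F|}]\to\Psi(t+y)$.
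\end{proof}

\begin{lemma}\label{lem:tight}
The variables $n^{-1/3}|K_t|$ and $j(K_t)$ are tight.
\end{lemma}
\begin{proof}
The set reachable from $v$ is independent of the edges into $v$, so $v$ lies on a cycle with probability at most $p\chi$. If $v\in K_t$ lies on no cycle, then the events $v\in O_t$ and $v\in I_t$ occur disjointly, and each has probability at most $q\chi$. By the BK inequality and (F1),
\[ \E|K_t|\le np\chi+nq^2\chi^2=O(n^{1/3}). \]

Now fix $D$ and let $N:=\lceil Dn^{1/3}\rceil$. Below, $C$ may depend on $D$ and $t$. Given an admissible $H$ with $|H|\le N$, add a vertex $\partial$, with an edge to each entry and an edge from each exit. The resulting digraph $H^\partial$ is strongly connected. So it can be grown from $\{\partial\}$ by adding ears, that is, paths whose two ends are already present and whose interior vertices are new and distinct. Each ear adds one more edge than vertices, so there are $j(H)$ ears.

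Give weight $q$ to the edges at $\partial$ and weight $p$ to the others. By Lemma \ref{lem:exact}, $\proba(K_t=H)$ is at most the product of the weights of the edges of $H^\partial$. At each step, the total weight of the possible ears with $l$ interior vertices is at most
\[ N^2p+2Nq\quad\text{if }l=0,\qquad(Np+q)^2n^lp^{l-1}\quad\text{if }1\le l\le N. \]
Both quantities are at most $Cn^{-1/3}$. For $j\ge1$ ears, there are at most $\binom{N+j}j\le(e(N/j+1))^j$ choices for their numbers of interior vertices. Therefore
\[ \proba(|K_t|\le N,\ j(K_t)=j)\le\big(C/j+Cn^{-1/3}\big)^j. \]
For $n$ and $j$ large this is at most $2^{-j}$, which proves that $j(K_t)$ is tight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sample}]
For an admissible $H$ we have $\sum_{v\in H}(\deg_{H^\partial}(v)-2)+b(H)=2j(H)$. All the terms are nonnegative, and each vertex of the kernel contributes at least $1$, through its degree or through a mark. So the kernel has at most $2j(H)$ vertices, and hence at most $3j(H)$ edges. By Lemma \ref{lem:tight}, outside an event of arbitrarily small probability, the kernel of $K_t$ belongs to a fixed finite set and $|K_t|\le Dn^{1/3}$ for a fixed $D$.

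Fix a kernel $\kappa$ with $v$ vertices, $e$ edges and $b$ marks. Choose integer lengths $(k_f)_{f\in E(\kappa)}$ such that the subdivided graph has no loop and no multiple edge. It has $m=v-e+\sum_fk_f$ vertices, and these can be labelled in $n(n-1)\cdots(n-m+1)$ ways. When the lengths and the labels vary, each admissible $H$ with kernel $\kappa$ is obtained exactly $|\Aut(\kappa)|$ times. For $m=O(n^{1/3})$,
\begin{equation}\label{eq:weight}
n(n-1)\cdots(n-m+1)\,p^{\sum_fk_f}q^b=(1+o(1))\,t^b(np)^{\sum_fk_f}\,n^{v-e-2b/3}.
\end{equation}
There are $O(n^{e/3})$ choices of lengths with $m\le Dn^{1/3}$. So by Lemma \ref{lem:exact}, the probability that $K_t$ has kernel $\kappa$ and at most $Dn^{1/3}$ vertices is $O(n^{\beta})$, where
\[ \beta:=v-\frac{2e}3-\frac{2b}3=\sum_{u\in\kappa}\Big(1-\frac{\deg(u)+2b_u}3\Big), \]
and $b_u\in\{0,1,2\}$ is the number of marks at $u$. An unmarked vertex of $\kappa$ has positive in-degree and out-degree, and total degree at least $3$. A vertex with one mark has degree at least $1$. A vertex with two marks gives a negative term. So $\beta\le0$, with equality only if $\kappa$ is a shape. This proves that the kernel is a shape with probability tending to $1$.

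If $\kappa$ is a shape, then $\beta=0$ and the power of $n$ in \eqref{eq:weight} is $n^{-e/3}$. When $k_f/n^{1/3}\to\ell_f>0$ for all $f$, the subdivided graph has no loop and no multiple edge for $n$ large. Also $(np)^{\sum_fk_f}\to e^{\lambda|\ell|}$, and $\Psi_n(H)\to\Psi(t+|\ell|)$ by Lemma \ref{lem:exact}. Let $g$ be bounded and continuous, and vanish when $|\ell|$ is large. The contribution of $\kappa$ to the expectation of $g$ is then a Riemann sum of mesh $n^{-1/3}$. By dominated convergence it tends to the term of \eqref{eq:law} indexed by $\kappa$. By the first paragraph no mass is lost in the limit. Hence \eqref{eq:law} defines a probability measure, and the convergence in distribution follows.
\end{proof}

\end{document}
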